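\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs,bm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Eh}{\widehat{\mathcal{E}}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\avg}[1]{\left\langle #1\right\rangle}

\title{Zero-frequency gravitational noise of Kerr black holes:\\ exact resummation, binary dynamics and decoherence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the zero-frequency noise of linearized gravity around a Kerr black hole in the Unruh state, with no expansion in the spin or in $M/r$. On the symmetry axis, the sum over all multipoles is a Parseval identity. This gives the exact Danielson--Satishchandran--Wald decoherence rate of an arbitrary mass-quadrupole superposition, completed to a conserved source, at any height above the horizon. For Schwarzschild the result holds at every exterior point, and four of the five quadrupole components decohere exactly as in flat spacetime at the same proper acceleration. Stress-energy conservation lowers the known far-zone rate of three components by a factor of sixteen. In the extremal limit the axisymmetric rate vanishes as $(1-\chi^2)^{5/2}$, while the other rates stay nonzero. The far-zone limit fixes the quadrupolar Schwinger--Keldysh worldline noise kernel at arbitrary spin. From it we obtain the leading post-Newtonian acceleration noise of a binary with generic spins and, for aligned spins, the phase variance accumulated over a radiation-driven inspiral.
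\end{abstract}

\section{Introduction}
\label{sec:intro}

A black hole that absorbs tidal perturbations must also produce tidal noise. This noise exerts random forces on a companion. It also destroys the coherence of a mass held in superposition, as found by Danielson, Satishchandran and Wald (DSW)~\cite{DSW1,DSW2,DSW3}. Far from the hole, both effects follow from the correlators of worldline multipole operators~\cite{GR,WDC,BM}. Kobayashi~\cite{Kobayashi} recently organized them in a Schwinger--Keldysh (SK) worldline effective field theory (EFT), obtaining the leading post-Newtonian (PN) acceleration noise of a Schwarzschild binary and a coefficient for the DSW rate. Ishikawa, Nishii, Noumi and Yoshimura~\cite{INNY} included the evolving thermodynamic state of the body. Both works concern the quadrupole of a nonspinning object, probed from a large distance.

Closer to the horizon all multipoles contribute. Gralla and Wei~\cite{GW} summed them on the Kerr axis for axisymmetric scalar and electromagnetic superpositions. They left gravity open, noting that the stress-energy of the laboratory must then be included. Their electromagnetic rate vanishes at extremality because of the Meissner effect, and Gralla and Salamat~\cite{GS} have suggested that the gravitational rate may do the same. The closest strong-field gravitational calculation is that of Brito, Higuchi and Crispino~\cite{BHC}, who found the response to Hawking gravitons of a point mass suspended by a string outside a Schwarzschild hole. An interference experiment involves a different source, namely the localized difference between two branches.

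Here we solve the gravitational problem on the Kerr axis. Let the two branches differ by a mass quadrupole $I_{ij}$, and let $I^{(m)}$, with $m=0,1,2$, be its part with azimuthal number $\pm m$ about the axis. We find that the decoherence exponent grows, per unit Killing time, at the rate
\begin{equation}
 \dot\Gamma=\frac{9}{2\Delta^2(r^2+a^2)^3}
 \Big[F(r)\,N_0\,|I^{(0)}|^2+N_1\,|I^{(1)}|^2+N_2\,|I^{(2)}|^2\Big],
 \label{eq:main}
\end{equation}
where $\Delta=r^2-2Mr+a^2$ and
\begin{equation}
 N_m=\frac{b^5}{45}\,q_m(1+q_m^2)(4+q_m^2)\coth(\pi q_m),
 \qquad b=\sqrt{M^2-a^2},\qquad q_m=\frac{ma}{b}.
 \label{eq:Nm}
\end{equation}
At $q_m=0$ the limit is understood. The elementary function $F$, given in Eq.~\eqref{eq:F}, equals $1$ at the horizon and $9/4$ at infinity. Equation~\eqref{eq:main} holds for all $0\le a<M$ and all $r>r_+$. The constants $N_m$ are also the eigenvalues of the worldline noise kernel, so the same calculation extends the binary result of Ref.~\cite{Kobayashi} to arbitrary spins.

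Several ingredients are known. Gravitational perturbations of Kerr were quantized in Ref.~\cite{CCH}, and the dissipative worldline response at arbitrary spin was matched in Ref.~\cite{GLR}. Spin ladders and integral representations for the stationary Teukolsky equations appear in Refs.~\cite{Hui,GM}. We also use the alignment of the Kerr Weyl tensor with its Killing two-form, which underlies the Mars--Simon tensor~\cite{Mars}. Two steps are new. The first is to identify the rungs of the stationary ladder with the gauge-invariant fields to which a conserved quadrupole couples. The second is to recognize the horizon-normalized modes as the Jacobi coefficients of a single function whose modulus does not depend on $q_m$.

Section~\ref{sec:noise} defines the noise and the probe, and Section~\ref{sec:sum} performs the multipole sum. Section~\ref{sec:applications} treats binaries and decoherence, and Section~\ref{sec:conclusions} concludes. The ladder equations and the radial identities are derived in the appendices.

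\paragraph{Conventions and notation.}
We set $G=c=\hbar=1$. In Boyer--Lindquist coordinates,
\begin{equation}
 \chi=\frac aM,\qquad \zeta=r-\ii a\cos\theta,\qquad \Sigma=|\zeta|^2,\qquad
 x=\frac{r-M}{b},\qquad \Delta=b^2(x^2-1).
\end{equation}
With $A_+=r_+^2+a^2$, the surface gravity is $\kappa=b/A_+$ and the horizon angular velocity is $\Omega_H=a/A_+$. We write $f=-g_{tt}$, which equals $\Delta/\Sigma$ on the axis. In the rest frame of the probe, $n$ labels the radial direction and $A,B$ the transverse directions. The quadrupole is the symmetric trace-free (STF) moment $I_{ij}=\int\dd^3x\,(\rho_1-\rho_2)x_{\langle i}x_{j\rangle}$, and $|I|^2=I_{ij}I^{ij}$. Weyl scalars refer to the Kinnersley tetrad, with $\psi_2=-M/\zeta^3$.

\section{Zero-frequency noise in the Unruh state}
\label{sec:noise}

\subsection{Influence functional and regime of validity}

We quantize a linear metric perturbation $h_{\mu\nu}$ on a fixed Kerr background. The probe is a test body, small compared with the curvature radius and with its inverse proper acceleration. The experiment is short compared with the evaporation time. If $T_a^{\mu\nu}$ is the conserved difference between the stress tensors of the two branches, a Gaussian graviton state multiplies their coherence by a factor of modulus $\ee^{-\Gamma}$, where~\cite{DSW3,Kobayashi}
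\begin{equation}
 \Gamma=\frac12\avg{S_a^2},\qquad
 S_a=\frac12\int\dd^4x\sqrt{-g}\,T_a^{\mu\nu}h_{\mu\nu}\equiv\int\dd t\,L_a .
\end{equation}

Let the source be switched on smoothly, held stationary for a time $t_f$, and switched off. Then $\partial_tT_a^{\mu\nu}$ consists of two conserved pulses, whose time integrals are plus and minus the stationary source. The overlap of $T_a^{\mu\nu}$ with a mode of frequency $\omega$ therefore has the form $[s_{\rm on}(\omega)+\ee^{\ii\omega t_f}s_{\rm off}(\omega)]/\omega$, with $s_{\rm off}(0)=-s_{\rm on}(0)$. Since $4\sin^2(\omega t_f/2)/(\omega^2t_f)\to2\pi\delta(\omega)$,
\begin{equation}
 \dot\Gamma\equiv\lim_{t_f\to\infty}\frac{\Gamma}{t_f}=\frac12\avg{L_a^2}_0 .
 \label{eq:rate}
\end{equation}
Here $\avg{\cdots}_0$ is the symmetrized spectral density at $\omega=0$, and $L_a$ is evaluated with the stationary source. The switching profile drops out.

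\subsection{Horizon data}

The Unruh state is the vacuum at past null infinity and the affine-parameter vacuum on the past horizon. Modes incident from infinity have a tidal spectrum of order $|\omega|^5$ at fixed $r$, so they do not contribute to Eq.~\eqref{eq:rate}.

On the past horizon, the free datum is the trace-free perturbation of the cross-sectional metric~\cite{CCH,DSW2}. It can be written as $h_{\bar m\bar m}=\sqrt{16\pi}\,(\varphi_1-\ii\varphi_2)$, where $\varphi_{1,2}$ are independent, canonically normalized real fields. Let $u$ be the Killing parameter along the generators and $k=\omega-m\Omega_H$ its conjugate frequency. Each $\varphi_i$ is delta-correlated across the generators, with area element $A_+\dd\Omega$, and has symmetric spectrum $\coth(\pi k/\kappa)/(4k)$.

The linearized shear equation gives $\tfrac12(\partial_u+\kappa)\partial_uh_{\bar m\bar m}$, up to sign, for the Weyl component along the generators. The ingoing Kinnersley vector is $A_+/\Sigma$ times the generator. Thus, up to an angle-dependent phase,
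\begin{equation}
 \zeta^4\psi_4\big|_{\mathscr H^-}=\tfrac12A_+^2(\partial_u+\kappa)\partial_uh_{\bar m\bar m}.
\end{equation}
Expand this field in orthonormal spin-weighted spheroidal harmonics, with coefficients $Z_{\ell m}(\omega)$. The coefficients are uncorrelated, and each has the spectrum
\begin{equation}
 \frac{A_+^4}{4}k^2(k^2+\kappa^2)\,\frac{8\pi\coth(\pi k/\kappa)}{A_+k}
 =2\pi A_+^3\,k(k^2+\kappa^2)\coth\frac{\pi k}{\kappa}.
\end{equation}
The symmetrized $ZZ$ correlator vanishes because the two polarizations are equally excited. At $\omega=0$ we have $k/\kappa=-q_m$, so
\begin{equation}
 \avg{Z_{\ell m}\bar Z_{\ell'm'}}_0
 =2\pi b^3q_m(1+q_m^2)\coth(\pi q_m)\,\delta_{\ell\ell'}\delta_{mm'},
 \qquad \avg{Z_{\ell m}Z_{\ell'm'}}_0=0 .
 \label{eq:Z}
\end{equation}

Each coefficient multiplies the Teukolsky solution that is outgoing at infinity and has unit amplitude on the past horizon. As $\omega\to0$ at fixed $r$, the outgoing solution tends to the decaying stationary one~\cite{MST}. Its horizon amplitude is fixed by a Wronskian with the subdominant Frobenius solution, and is therefore continuous in this limit. The centrifugal barrier makes the $\ell$ sum converge geometrically for $r>r_+$.

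The metric of a mode is reconstructed by differentiation and division by the Starobinsky constant~\cite{Chrzanowski}, which tends to $(\ell-1)\ell(\ell+1)(\ell+2)\neq0$. The limit is a stationary vacuum perturbation that is smooth on the axis and falls off as $r^{-\ell-1}$. Consequently, $\avg{\cdots}_0$ can be computed as an average over decaying stationary perturbations with Gaussian amplitudes~\eqref{eq:Z}.

\subsection{Conserved quadrupolar probes}
\label{subsec:probe}

Place the laboratory on an orbit of $\partial_t$ at $\theta=0$. A quadrupole alone is generally not a conserved source there, because the background exerts a force and a torque on it. Equivalently, the perturbation of the electric tidal tensor $\EE_{ij}$ is not gauge invariant.

To complete the source, introduce $\WW_{ij}=\EE_{ij}+\ii\mathcal B_{ij}$ and $\GG_i=\alpha_i+\ii\varpi_i$. Here $\alpha_i$ and $\varpi_i$ are the acceleration and vorticity of the Killing observers. Signs are chosen so that $\WW_{ij}$ and $\sqrt f\,\GG_i$ represent the self-dual Weyl tensor and the self-dual Killing two-form. On the background axis,
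\begin{equation}
 \WW_{nn}=-\frac{2M}{\zeta^3},\qquad \GG_n=\frac{M}{\zeta^2\sqrt f},\qquad
 \EE_{nn}=\frac{f''}{2},\qquad \alpha\equiv\alpha_n=\frac{f'}{2\sqrt f},
\end{equation}
where a prime denotes $\partial_r$. For a stationary perturbation, define the STF tensor $\Eh_{ij}$ by
\begin{equation}
 \Eh_{\langle AB\rangle}=\delta\EE_{\langle AB\rangle},\qquad
 \Eh_{nA}=\operatorname{Re}\Big[\delta\WW_{nA}-\frac{3\WW_{nn}}{2\GG_n}\delta\GG_A\Big],\qquad
 \Eh_{nn}=\delta\EE_{nn}-\frac{\EE_{nn}'}{\alpha'}\delta\alpha ,
 \label{eq:Ehat}
\end{equation}
where $\langle AB\rangle$ is the transverse trace-free part. Appendix~\ref{app:axis} shows that $\alpha'<0$ on the whole exterior axis. The coupling of the probe is
\begin{equation}
 L_a=-\tfrac12\sqrt f\,I^{ij}\Eh_{ij}.
 \label{eq:La}
\end{equation}

This coupling is gauge invariant. Everywhere in Kerr, $\WW_{ij}\propto\GG_{\langle i}\GG_{j\rangle}$. A transverse displacement or a tilt of the frame therefore turns both tensors through the same complex angle $\vartheta_A$. This gives $\delta\GG_A=\GG_n\vartheta_A$ and $\delta\WW_{nA}=\frac32\WW_{nn}\vartheta_A$, which cancel in $\Eh_{nA}$. An axial displacement cancels in $\Eh_{nn}$, and neither operation affects $\Eh_{\langle AB\rangle}$. The stationary stress tensor defined by Eq.~\eqref{eq:La} is thus conserved.

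The coupling is also invariant under the gauge vectors $t\,\partial_t$ and $t\,\partial_\phi$. The first only rescales the Killing field, and on the axis the second changes only $\varpi_n$. For $a=0$, the additional rotations change only $\mathcal B_{nA}$ and $\varpi_A$, which then drop out of Eq.~\eqref{eq:Ehat}. Hence the difference source carries no Killing energy or angular momentum, as is required if it is to be created by operations inside the laboratory.

Physically, the subtractions in Eq.~\eqref{eq:Ehat} are a mass dipole and, for $a\neq0$, a transverse spin. They balance the force and torque on the quadrupole, so that the external support is identical in the two branches. No subtraction is needed for $I^{(2)}$.

\section{Resummation of the multipole expansion}
\label{sec:sum}

\subsection{Stationary spin ladder}

On stationary fields define
\begin{equation}
 D=\partial_r+\frac a\Delta\partial_\phi,\qquad
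 \LL_s=\partial_\theta-\frac{\ii}{\sin\theta}\partial_\phi+s\cot\theta ,
\end{equation}
so that $\LL_s\,{}_sY_{\ell m}=\sqrt{(\ell+s)(\ell-s+1)}\;{}_{s-1}Y_{\ell m}$. Align the perturbed tetrad with the Killing two-form. The complex combination inside $\Eh_{nA}$ is then simply $\WW_{nA}$ in this tetrad, that is, $\psi_1$ and $\psi_3$. Appendix~\ref{app:bianchi} shows that $\Phi^{(2)}=\psi_0$ and $\Phi^{(1)}=\sqrt2\,\zeta\psi_1$ obey the first of the equations
\begin{equation}
 D\Phi^{(1)}=\LL_2\Phi^{(2)},\qquad D\Phi^{(0)}=\LL_1\Phi^{(1)} .
 \label{eq:ladder}
\end{equation}
The second equation, with decay at infinity, defines $\Phi^{(0)}$.

For $s=0,1,2$, let $p^{(s)}_\ell(y)$ be the orthonormal Jacobi polynomial of degree $\ell-2$ for the weight $w_s=(1-y)^{2-s}(1+y)^{2+s}$ on $[-1,1]$. With $q=q_m$, set
\begin{equation}
 R^{(s)}_{\ell m}(x)=\frac{(x^2-1)^{-\ii q/2}}{(x+1)^s}
 \int_{-1}^1\dd y\,w_s(y)\,p^{(s)}_\ell(y)\,(x-y)^{-3+\ii q}.
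 \label{eq:R}
\end{equation}
Appendix~\ref{app:radial} shows that $R^{(2)}_{\ell m}$ is the decaying stationary Teukolsky solution of spin $+2$, and that
\begin{gather}
 \Big(\partial_x+\frac{\ii q}{x^2-1}\Big)R^{(s)}_{\ell m}
 =-\sqrt{(\ell-s)(\ell+s+1)}\,R^{(s+1)}_{\ell m},\qquad s=0,1,
 \label{eq:Rladder}\\
 \lim_{x\to1}\,(x^2-1)^4\big|R^{(2)}_{\ell m}\big|^2=\frac{8(2\ell+1)}{4+q^2}.
 \label{eq:Rhor}
\end{gather}
The operator $D$ has no decaying homogeneous solution. Equations~\eqref{eq:ladder} are therefore solved by
\begin{equation}
 \Phi^{(s)}=(-b)^{2-s}\sum_{\ell\ge2,\,m}C_{\ell m}\,R^{(s)}_{\ell m}(x)\;{}_sY_{\ell m}(\theta,\phi),
 \label{eq:Phi}
\end{equation}
with the same amplitudes for all three values of $s$.

To relate $C_{\ell m}$ to $Z_{\ell m}$ we use the Teukolsky--Starobinsky identity~\cite{TP}. Its term proportional to $M\partial_t\bar\psi_0$ vanishes here, leaving
\begin{equation}
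 4D^4(\zeta^4\psi_4)=\LL_{-1}\LL_0\LL_1\LL_2\,\psi_0 .
\end{equation}
In particular, $C_{\ell m}$ is a complex multiple of $Z_{\ell m}$. The radial part of $\zeta^4\psi_4$ is proportional to $\Delta^2\bar R^{(2)}_{\ell m}\sim r^{1-\ell}$. At large $r$, both fourth-order operators produce the factor $(\ell-1)\ell(\ell+1)(\ell+2)$. That radial part thus has modulus $\frac14\Delta^2|C_{\ell m}R^{(2)}_{\ell m}|$, which must tend to $|Z_{\ell m}|$ at the horizon. Equations~\eqref{eq:Z} and~\eqref{eq:Rhor} give
\begin{equation}
 \frac{2\ell+1}{4\pi}\avg{|C_{\ell m}|^2}_0
 =\frac{4+q_m^2}{2\pi b^8}\avg{|Z_{\ell m}|^2}_0=\frac{45N_{|m|}}{b^{10}},
 \label{eq:C}
\end{equation}
with $N_m$ as in Eq.~\eqref{eq:Nm}. The right-hand side does not depend on $\ell$.

\subsection{Parseval identity and the nonaxisymmetric channels}

The integrals in Eq.~\eqref{eq:R} are the coefficients of $(x-y)^{-3+\ii q}$ in a complete orthonormal basis. Parseval's identity therefore gives, for every real $q$,
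\begin{equation}
 \sum_{\ell\ge2}\big|R^{(s)}_{\ell m}\big|^2
 =\frac{1}{(x+1)^{2s}}\int_{-1}^1\frac{w_s(y)\,\dd y}{(x-y)^6}
 =\frac{4}{15}\,\frac{(2-s)!\,(2+s)!}{(x^2-1)^{3+s}} .
 \label{eq:parseval}
\end{equation}
The last integral becomes a beta function under $y\mapsto(1+y)(x-1)/[2(x-y)]$.

At $\theta=0$ only $m=-s$ survives in Eq.~\eqref{eq:Phi}, and $|{}_sY_{\ell,-s}|^2=(2\ell+1)/4\pi$. Combining Eqs.~\eqref{eq:C} and~\eqref{eq:parseval}, we obtain
\begin{equation}
 \avg{|\Phi^{(s)}|^2}_0=\frac{12\,(2-s)!\,(2+s)!\,N_s}{\Delta^{3+s}} .
 \label{eq:Phivar}
\end{equation}

Let $W_m$ be the components of the aligned $\WW_{ij}$ in an orthonormal STF basis of definite azimuthal number. In the rest frame of the probe, $|W_{-2}|=|\psi_0|$ and $|W_{-1}|=2|\psi_1|$. Passing from the Kinnersley tetrad to this frame rescales the outgoing null vector by $\sqrt{\Delta/2\Sigma}$. Hence
\begin{equation}
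 |W_{-2}|=\frac{\Delta}{2\Sigma}|\Phi^{(2)}|,\qquad
 |W_{-1}|=\frac{\sqrt\Delta}{\Sigma}|\Phi^{(1)}|,\qquad
 \avg{|W_{-m}|^2}_0=\frac{72N_m}{\Delta^3\Sigma^2}\quad(m=1,2).
\end{equation}
The isometry $(t,\phi)\to(-t,-\phi)$ exchanges $\psi_0\leftrightarrow\psi_4$ and $\psi_1\leftrightarrow\psi_3$ in this frame. By the Teukolsky--Starobinsky relation above, the rest-frame radial parts of $\psi_0$ and $\psi_4$ have equal moduli. The components $W_{+1}$ and $W_{+2}$ therefore have the same variances as $W_{-1}$ and $W_{-2}$.

Each $W_m$ is complex-linear in the $Z_{\ell m}$ of the same $m$. By Eq.~\eqref{eq:Z}, the components are independent and taking a real part halves the variance. Thus
\begin{equation}
 \avg{\big(I^{(m)}_{ij}\Eh^{ij}\big)^2}_0=\frac{36N_m}{\Delta^3\Sigma^2}\,|I^{(m)}|^2,\qquad m=1,2 .
 \label{eq:m12}
\end{equation}

\subsection{The axisymmetric channel}

Only $m=0$ modes contribute to $\Eh_{nn}$. On the perturbed axis, choose the coordinate $r$ so that the induced metric remains $-f\dd t^2+\dd r^2/f$. Equation~\eqref{eq:Ehat} then becomes
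\begin{equation}
 \Eh_{nn}=\tfrac12\mathcal D\,\delta f,\qquad
 \mathcal D=\partial_r^2-\frac{f'''}{2ff''-f'^2}\,(2f\partial_r-f').
 \label{eq:calD}
\end{equation}
The function $f$ is the real part of the Ernst potential, which we write on the axis as $1-2M/(\zeta+\epsilon)$. Here $\zeta=r-\ii a$, and $\epsilon(r)$ is a complex first-order perturbation. It follows that $\Eh_{nn}=\operatorname{Re}\mathcal D[M\epsilon/\zeta^2]$. Appendix~\ref{app:axis} shows that
\begin{equation}
 M\epsilon''=\Phi^{(0)}\big|_{\theta=0},\qquad \epsilon\to0\quad\text{as }r\to\infty .
 \label{eq:eps}
\end{equation}

Thus $M\epsilon$ is obtained from $\Phi^{(0)}$ by replacing $(r-M-by)^{-3}$ with $\frac12(r-M-by)^{-1}$ under the integral in Eq.~\eqref{eq:R}. The operator $\mathcal D$ does not depend on $\ell$, so Parseval's identity applies again. It gives $\langle\Eh_{nn}^2\rangle_0=F\,\langle|\Phi^{(0)}|^2\rangle_0/(2\Sigma^2)$, where
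\begin{equation}
 F(r)=\frac{15}{64}\,\Delta^3\Sigma^2\int_{-1}^1\dd y\,(1-y^2)^2
 \left|\mathcal D\,\frac{1}{(r-\ii a)^2(r-M-by)}\right|^2 .
 \label{eq:F}
\end{equation}
The integrand is rational in $y$, so $F$ is elementary. Near the horizon, the term with both derivatives acting on $(r-M-by)^{-1}$ dominates, and $F\to1$. At infinity, $\mathcal D\to\partial_r^2+3r^{-1}\partial_r$ and $F\to9/4$.

Using $I^{(0)}_{ij}\Eh^{ij}=\frac32I_{nn}\Eh_{nn}$ and $|I^{(0)}|^2=\frac32I_{nn}^2$, we find Eq.~\eqref{eq:m12} for $m=0$ with the extra factor $F$. The complete tidal noise is
\begin{equation}
 \avg{\big(I^{ij}\Eh_{ij}\big)^2}_0=\frac{36}{\Delta^3\Sigma^2}\sum_{m=0}^2F_mN_m|I^{(m)}|^2,
 \qquad F_0=F,\quad F_1=F_2=1 .
 \label{eq:noise}
\end{equation}
Inserting this into Eqs.~\eqref{eq:rate} and~\eqref{eq:La}, with $f=\Delta/\Sigma$, gives Eq.~\eqref{eq:main}.

\subsection{Worldline noise kernel and two independent checks}
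\label{subsec:checks}

In the worldline EFT with coupling $\int\dd\tau\,Q^{ij}\EE_{ij}$, a stochastic quadrupole $\xi^{ij}$ produces the Newtonian potential $U=3\xi^{ij}n_in_j/r^3$. At large $r$, Eq.~\eqref{eq:Ehat} reduces to $\Eh_{ni}=n^j\partial_j\partial_iU+3\partial_iU/r$. Decomposing $\xi$ about $\bm n$ gives
\begin{equation}
 \delta\EE=\frac{6}{r^5}\big(\xi^{(2)}-4\xi^{(1)}+6\xi^{(0)}\big),\qquad
 \Eh=\frac{6}{r^5}\big(\xi^{(2)}-\xi^{(1)}+\tfrac32\xi^{(0)}\big).
 \label{eq:far}
\end{equation}
Comparison with Eq.~\eqref{eq:noise} fixes the worldline kernel,
\begin{equation}
 \mathcal N_{\EE}^{ij,kl}(0)=\sum_{m=0}^2N_m\,\Pi_m^{ij,kl},
 \label{eq:kernel}
\end{equation}
where $\Pi_m$ projects onto azimuthal number $\pm m$ about the spin. Explicitly, with $q_1=\chi/\sqrt{1-\chi^2}$,
\begin{equation}
 \begin{gathered}
 N_0=\frac{4M^5}{45\pi}(1-\chi^2)^{5/2},\qquad
 N_1=\frac{M^5}{45}\chi(4-3\chi^2)\coth(\pi q_1),\\
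 N_2=\frac{8M^5}{45}\chi(1+3\chi^2)\coth(2\pi q_1).
 \end{gathered}
 \label{eq:Nexplicit}
\end{equation}
At $\chi=0$ all three equal $4M^5/45\pi$, the value in Ref.~\cite{Kobayashi}.

No absorption data entered the derivation, so the fluctuation--dissipation relation provides a check at every spin. Poisson's torque on a Kerr hole with spin direction $\bm e$ in a static electric tide is~\cite{Poisson}
\begin{equation}
 \dot J=-\frac{2M^5\chi}{45}\Big[8(1+3\chi^2)|\EE|^2-3(4+17\chi^2)|\EE\bm e|^2
 +15\chi^2(\bm e\cdot\EE\bm e)^2\Big].
\end{equation}
For $m=0,1,2$, the ratio $|\EE\bm e|^2/|\EE|^2$ is $\frac23,\frac12,0$, and $(\bm e\cdot\EE\bm e)^2/|\EE|^2$ is $\frac23,0,0$. Hence $\dot J=-\sum_mm\tanh(\pi q_m)N_m|\Pi_m\EE|^2$. This is the fluctuation--dissipation relation at the corotating frequency $-m\Omega_H$.

A second check applies near the horizon, where arbitrarily large $\ell$ contribute. In flat spacetime, the spectrum of $\frac12\EE_{ij}$ on an inertial worldline is $|\omega|^5/5$. Uniform acceleration replaces $\tau^{-6}$ in the correlator with $[2\alpha^{-1}\sinh(\alpha\tau/2)]^{-6}$, which gives (cf.\ Ref.~\cite{CHY})
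\begin{equation}
 \mathcal S(\omega;\alpha)=\tfrac15\,\omega(\omega^2+\alpha^2)(\omega^2+4\alpha^2)\coth(\pi\omega/\alpha).
 \label{eq:flat}
\end{equation}
Per unit proper time, Eq.~\eqref{eq:main} is identically
\begin{equation}
 \frac{\dd\Gamma}{\dd\tau}=\frac12\sum_{m=0}^2F_m\,\mathcal S(m\Omega_*;\alpha_*)\,|I^{(m)}|^2,
 \qquad \alpha_*=\frac{b}{\sqrt{\Delta\Sigma}},\qquad \Omega_*=\frac{a}{\sqrt{\Delta\Sigma}} .
 \label{eq:proper}
\end{equation}
As $r\to r_+$, we have $F\to1$, $\alpha_*\simeq\kappa/\sqrt f$ and $\Omega_*\simeq\Omega_H/\sqrt f$. These are the proper acceleration of the probe and its rotation rate relative to the horizon generators. The resummed rate therefore reduces to that of an accelerated, rotating probe in flat spacetime, as the equivalence principle requires.

\section{Applications}
\label{sec:applications}

\subsection{Stochastic dynamics of a spinning binary}

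\subsubsection{Leading-PN acceleration noise}

Consider two Kerr holes with masses $M_I$, total mass $M_{\rm t}$, reduced mass $\mu=\nu M_{\rm t}$ and separation $r\bm n$. Each carries an independent stochastic quadrupole $\xi_I$ with kernel~\eqref{eq:kernel}. Orbital frequencies are small compared with $1/M_I$, so the noise is white at leading order. The leading interaction linear in the noise is $-3(M_2\xi_1^{ij}+M_1\xi_2^{ij})n_in_j/r^3$~\cite{Kobayashi}. Couplings to the spin of the companion carry additional powers of $M_{\rm t}/r$, so at this order spin enters only through the kernel. The relative acceleration is
\begin{equation}
 a_\xi^k=\frac{3M_{\rm t}}{r^4}\sum_I\frac{1}{M_I}\big(2\xi_I^{kj}n_j-5n^k\xi_I^{nn}\big).
 \label{eq:acc}
\end{equation}

For each body, let $(\theta,\phi)$ be the polar angles of $\bm n$ about its spin, and write $c=\cos\theta$ and $s=\sin\theta$ in this subsection. Equation~\eqref{eq:kernel} implies
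\begin{equation}
 \avg{\xi_{nn}\xi_{n'n'}}_0=\frac{N_0}{6}(3c^2-1)(3c'^2-1)+2N_1\,sc\,s'c'\cos(\phi-\phi')
 +\frac{N_2}{2}s^2s'^2\cos2(\phi-\phi').
\end{equation}
The other components in Eq.~\eqref{eq:acc} follow from $\xi_{n\theta}=\frac12\partial_\theta\xi_{nn}$ and $\xi_{n\phi}=\partial_\phi\xi_{nn}/(2s)$. We obtain
\begin{equation}
 \avg{a_\xi^k(t)a_\xi^l(t')}=\frac{18M_{\rm t}^2}{r^8}\sum_I\frac{\mathcal C_I^{kl}}{M_I^2}\,\delta(t-t').
 \label{eq:cov}
\end{equation}
In the orthonormal frame $(\bm n,\bm e_\theta,\bm e_\phi)$ of body $I$, the nonzero components are
\begin{equation}
 \begin{aligned}
 \mathcal C^{nn}&=\tfrac34N_0(3c^2-1)^2+9N_1s^2c^2+\tfrac94N_2s^4,\\
 \mathcal C^{\theta\theta}&=(3N_0+N_2)s^2c^2+N_1(c^2-s^2)^2,\\
 \mathcal C^{\phi\phi}&=N_1c^2+N_2s^2,\\
 \mathcal C^{n\theta}=\mathcal C^{\theta n}&=\tfrac32sc\big[N_0(3c^2-1)-2N_1(c^2-s^2)-N_2s^2\big].
 \end{aligned}
\end{equation}
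Without spin this is $N_0(\delta^{kl}+2n^kn^l)$, and Eq.~\eqref{eq:cov} becomes the result of Ref.~\cite{Kobayashi}. For a spin normal to the orbit, the tangential noise is $N_2$. As $\chi\to1$ it reaches $8\pi$ times its Schwarzschild value, although the Hawking temperature tends to zero.

\subsubsection{Phase variance over the inspiral}

Take a quasi-circular orbit with spins normal to the orbital plane, and let $v=(M_{\rm t}\Omega)^{1/3}$. The orbital angular momentum $L=\nu M_{\rm t}^2/v$ evolves adiabatically as
\begin{equation}
 \dot L=-\mathcal T+\eta,\qquad \mathcal T=\tfrac{32}{5}\nu^2M_{\rm t}v^7,\qquad
 \avg{\eta(t)\eta(t')}=(D_H+D_\infty)\,\delta(t-t').
\end{equation}
The horizon contribution is the spectrum of the torque $\mu r\,a_\xi^\phi$. From Eq.~\eqref{eq:cov},
\begin{equation}
 D_H=\frac{16}{5}\nu^2M_{\rm t}v^{12}H,\qquad
 H=\sum_I\frac{M_I^3}{M_{\rm t}^3}\,\chi_I(1+3\chi_I^2)\coth\frac{2\pi\chi_I}{\sqrt{1-\chi_I^2}} .
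\end{equation}
The term $D_\infty$ is the independent vacuum noise of gravitons incident from infinity~\cite{KST,PWZ}. The azimuthal derivative of the orbital quadrupole has squared norm $2\mu^2r^4$ and oscillates at $2\Omega$. The inertial limit of Eq.~\eqref{eq:flat} then gives $D_\infty=2\mu^2r^4(2\Omega)^5/5=2\mathcal T$. This is the shot noise of quanta that each carry two units of angular momentum.

Since $\dd t=(-\dd L+\eta\,\dd t)/\mathcal T$, the orbital phase accumulated between two fixed values of $L$ fluctuates by $\delta\phi=\int\dd t\,\Omega\eta/\mathcal T$. Induced eccentricity affects the secular phase only at second order in the noise. Fluctuations of the masses and spins are suppressed by $v^2$. Integrating $(\Omega/\mathcal T)^2(D_H+D_\infty)$ along the mean inspiral from $v_i$ to $v_f$, and restoring the Planck mass, gives
\begin{equation}
 \avg{\delta\phi^2}_H=\frac{25H}{8192}\frac{m_{\rm P}^2}{\nu^3M_{\rm t}^2}\big(v_i^{-4}-v_f^{-4}\big),
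 \qquad
 \avg{\delta\phi^2}_\infty=\frac{25}{4608}\frac{m_{\rm P}^2}{\nu^3M_{\rm t}^2}\big(v_i^{-9}-v_f^{-9}\big).
 \label{eq:phase}
\end{equation}
Each expression is the leading PN term of its own noise source. The phase variance of Ref.~\cite{Kobayashi} applies to times short compared with radiation reaction, whereas Eq.~\eqref{eq:phase} covers the adiabatic inspiral. Both contributions are Planck suppressed. Since $D_H/D_\infty=Hv^5/4$, horizon noise is a 2.5PN correction to graviton shot noise at every spin.

\subsection{DSW decoherence at finite distance}

\subsubsection{Schwarzschild black hole}

For $a=0$, every exterior point lies on a symmetry axis. Moreover, $\alpha_*$ in Eq.~\eqref{eq:proper} equals the proper acceleration $\alpha=M/(r^2\sqrt f)$ at every radius. Restoring units,
\begin{equation}
 \frac{\dd\Gamma}{\dd\tau}=\frac{2G\alpha^5}{5\pi\hbar c^{10}}
 \Big[|I^{(2)}|^2+|I^{(1)}|^2+F\,|I^{(0)}|^2\Big].
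 \label{eq:schw}
\end{equation}
The four nonaxisymmetric components thus decohere at exactly the rate $\frac12\mathcal S(0;\alpha)|I|^2$ of a uniformly accelerated probe in the Minkowski vacuum. This is a gravitational counterpart of the equality found by Higuchi, Matsas and Sudarsky for the response of a static scalar source~\cite{HMS}.

For the fifth component, Eq.~\eqref{eq:calD} gives $\mathcal D[\epsilon/r^2]=r^{-2}[\epsilon''-2\epsilon'/(2r-3M)]$. With $x=r/M-1$,
\begin{align}
 F&=\frac{15}{16}(x^2-1)^3\int_{-1}^1\dd y\,\frac{(1-y^2)^2}{(x-y)^6}\Big(1+\frac{x-y}{2x-1}\Big)^2
 =1-\frac{15}{32}(x^2-1)^3\frac{\dd}{\dd x}\frac{j(x)}{2x-1},\\
 j(x)&=\int_{-1}^1\dd y\,\frac{(1-y^2)^2}{(x-y)^4}
 =\frac{8}{3(x^2-1)}+8-4x\log\frac{x+1}{x-1}.
\end{align}
The first form shows that $F>1$ outside the horizon.

At large $r$, the weights of $(|I^{(2)}|^2,|I^{(1)}|^2,|I^{(0)}|^2)$ in Eq.~\eqref{eq:schw} are $(1,1,\frac94)$. The coefficient in Appendix~E of Ref.~\cite{Kobayashi} has the same prefactor and the weights $(1,16,36)$. That calculation keeps the center of mass of the laboratory fixed. The hole then exerts a branch-dependent force of order $M|I|/r^4$, which an external agent must balance, so the agent also receives which-path information.

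If the support is to be the same in both branches, the laboratory must instead carry the dipole
\begin{equation}
 p_i=\frac3r\Big(I_{ij}n^j-\frac14n_iI_{nn}\Big).
\end{equation}
This makes the gradient of the Newtonian energy $M\bm p\cdot\bm n/r^2-3MI_{nn}/(2r^3)$ vanish at fixed $\bm p$ and $I_{ij}$. It is the far-zone form of the subtraction in Eq.~\eqref{eq:Ehat}. Although the dipole is small, its tidal field at the hole is of the same order as that of the quadrupole. By Eq.~\eqref{eq:far}, it cancels three quarters of the $m=0,1$ amplitudes, which accounts for the factor of sixteen.

\subsubsection{Rotation and the extremal limit}

Let $\chi\to1$ in Eq.~\eqref{eq:main} at fixed $r>M$. The function $F$ stays finite, so the axisymmetric rate vanishes as $(1-\chi^2)^{5/2}$. This establishes, for that channel, the suppression suggested in Ref.~\cite{GS}. The other channels survive:
\begin{equation}
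 \lim_{\chi\to1}\dot\Gamma=\frac{M^5\big(|I^{(1)}|^2+32\,|I^{(2)}|^2\big)}{10\,(r-M)^4(r^2+M^2)^3}.
 \label{eq:extremal}
\end{equation}
A stationary source with $m\neq0$ has frequency $-m\Omega_H$ in the frame of the horizon. It therefore excites the hole at a steady rate even at zero temperature. A generic quadrupolar superposition on the axis still loses coherence exponentially in the extremal limit.

A simple realization is a transverse dumbbell, with two masses $m_0$ a distance $d$ apart, held in a superposition of two orientations that differ by an angle $\phi_0$ about the axis. The branches are related by an isometry and need no compensation. Their difference is pure $m=2$, with $|I|^2=\frac12m_0^2d^4\sin^2\phi_0$, so
\begin{equation}
 \dot\Gamma=\frac{2M^5m_0^2d^4\sin^2\phi_0}{5\,\Delta^2(r^2+a^2)^3}\;
 \chi(1+3\chi^2)\coth\frac{2\pi\chi}{\sqrt{1-\chi^2}} .
\end{equation}

For a distant probe in any direction $\bm n$, Eqs.~\eqref{eq:far} and~\eqref{eq:kernel} give
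\begin{equation}
 \dot\Gamma\simeq\frac{9}{2r^{10}}\sum_{m=0}^2N_m
 \big|\Pi_m\big(I^{(2)}-I^{(1)}+\tfrac32I^{(0)}\big)\big|^2 .
\end{equation}
Here the superscripts refer to $\bm n$ and the projectors to the spin axis.

\section{Conclusions}
\label{sec:conclusions}

We have obtained the zero-frequency tidal noise on the axis of a Kerr black hole, Eq.~\eqref{eq:noise}, with all multipoles summed and with exact dependence on spin and radius. It gives the gravitational DSW rate~\eqref{eq:main} for a conserved quadrupolar probe. Its far-zone limit is the worldline kernel~\eqref{eq:kernel}, which determines the acceleration noise~\eqref{eq:cov} of a spinning binary and the horizon part of the phase variance~\eqref{eq:phase}. The normalization agrees with the classical tidal torque at large distance and with accelerated-frame vacuum noise near the horizon.

The strong-field result is exact within linearized quantum gravity, for a small probe and a long holding time. For $a\neq0$ we have not resummed it away from the axis, where all azimuthal numbers contribute with different thermal weights. The binary results are of leading PN order. The extremal limit is semiclassical and is taken after $t_f\to\infty$. Quantum near-horizon dynamics can alter decoherence at sufficiently low temperature~\cite{BT}, and Eq.~\eqref{eq:extremal} is the semiclassical value with which such a calculation for Kerr should be compared.

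\appendix

\section{Stationary perturbations in the Killing-aligned tetrad}

\subsection{Ladder equation}
\label{app:bianchi}

In this appendix, capital indices are spinor indices and Newman--Penrose spin coefficients carry a tilde. In a vacuum spacetime with Killing vector $K=\partial_t$, the suitably normalized self-dual part $\phi_{AB}$ of $\nabla K$ obeys the Killing identity
\begin{equation}
 \nabla_{CC'}\phi_{AB}=\Psi_{ABCD}K^D{}_{C'} .
\end{equation}
In Kerr, $\phi_0=\phi_2=0$ and $\phi_1\propto\zeta^{-2}\neq0$. We may therefore choose the perturbed dyad $(o,\iota)$ so that $\phi_0=\phi_2=0$ continues to hold. Write $K^D{}_{C'}\bar o^{C'}=\eta_0o^D+\eta_1\iota^D$. Contracting the identity with the dyad gives
\begin{equation}
 2\tilde\kappa\phi_1=\eta_0\psi_0+\eta_1\psi_1,\qquad
 D\phi_1=2\tilde\rho\phi_1=\eta_0\psi_1+\eta_1\psi_2,\qquad
 -2\tilde\pi\phi_1=\eta_0\psi_2+\eta_1\psi_3 .
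 \label{eq:killing}
\end{equation}
The last two relations fix $\eta_0$ and $\eta_1$ on the background. To first order, the first relation then reads $\tilde\kappa\psi_2=\tilde\rho\psi_1-\tilde\pi\psi_0$.

Substitute this into the Bianchi identity~\cite{Teukolsky}
\begin{equation}
 (\bar\delta-4\tilde\alpha+\tilde\pi)\psi_0-(D-4\tilde\rho-2\tilde\varepsilon)\psi_1-3\tilde\kappa\psi_2=0 .
\end{equation}
The Kinnersley tetrad has $\tilde\varepsilon=0$, $\tilde\rho=-1/\zeta$ and $\tilde\pi-\tilde\alpha=\cot\theta/(2\sqrt2\zeta)$. On stationary fields, $\bar\delta=\LL_0/(\sqrt2\zeta)$. The identity becomes
\begin{equation}
 \frac{1}{\sqrt2\zeta}\LL_2\psi_0=\Big(D+\frac1\zeta\Big)\psi_1 ,
\end{equation}
which is the first of Eqs.~\eqref{eq:ladder}. For a metric perturbation of order $r^{-3}$, the aligning rotation is of order $r^{-2}$ and $\psi_1$ is of order $r^{-5}$. Hence $\Phi^{(1)}$ decays, as used in Eq.~\eqref{eq:Phi}.

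\subsection{Ernst potential on the axis}
\label{app:axis}

Up to terms of second order, the next Bianchi identity is $(D-3\tilde\rho)\psi_2=(\bar\delta+2\tilde\pi-2\tilde\alpha)\psi_1$. Together with $D\phi_1=2\tilde\rho\phi_1$, it gives
\begin{equation}
 D\log\big(\psi_2\phi_1^{-3/2}\big)=-\frac{\zeta^2}{\sqrt2M}\LL_1\psi_1 .
 \label{eq:bianchi2}
\end{equation}
The argument of the logarithm is constant on the background, so $D$ may be taken to be unperturbed.

Now restrict to an axisymmetric perturbation, evaluated on the axis. The Ernst potential $\mathscr F$ has real part $f$, and its gradient is proportional to the contraction of $K$ with the self-dual Killing two-form. In the coordinate $r$ of Eq.~\eqref{eq:calD}, this means $\phi_1\propto\mathscr F'$. In the same coordinate, $Dr$ and $\eta_1$ are both proportional to the inner product of $K$ with the outgoing null vector. The middle relation in Eq.~\eqref{eq:killing} therefore gives $\psi_2\propto\mathscr F''$. All of these proportionality factors are constant.

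For $\mathscr F=1-2M/(\zeta+\epsilon)$ it follows that
\begin{equation}
 \psi_2\phi_1^{-3/2}\propto\big[(\mathscr F')^{-1/2}\big]'
 \propto\big(\zeta+\epsilon-\tfrac12\zeta\epsilon'\big)'
 =1+\tfrac12\epsilon'-\tfrac12\zeta\epsilon'' .
\end{equation}
The left side of Eq.~\eqref{eq:bianchi2} is thus $-\frac12\zeta\epsilon'''$. Since $\partial_\theta\zeta=0$ on the axis, the right side is $-\zeta\LL_1\Phi^{(1)}/(2M)$. Hence $M\epsilon'''=\LL_1\Phi^{(1)}=\partial_r\Phi^{(0)}$. Fix the additive constants in $r$ and $\operatorname{Im}\mathscr F$ at infinity. The modes have $\ell\geq2$, so $\delta\mathscr F=\mathcal O(r^{-3})$ and $\epsilon=\mathcal O(r^{-1})$. Integrating from infinity gives Eq.~\eqref{eq:eps}.

It remains to check that $\mathcal D$ is regular. For $f=1-2Mr/(r^2+a^2)$,
\begin{equation}
 4f^{3/2}\alpha'=2ff''-f'^2=-\frac{4M}{\Sigma^4}\Big[2r\Delta(r^2-3a^2)+M(r^2-a^2)^2\Big].
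\end{equation}
The bracket is positive for $r^2\geq3a^2$. For $r^2<3a^2$, the inequalities $\Delta\leq(r-a)^2$ and $M\geq a$ bound it below by $(r-a)^3(2r^2+3ar-a^2)>0$. Thus $\alpha'<0$ for all $r>r_+$, including at $a=M$.

\section{Radial functions}
\label{app:radial}

Insert Rodrigues' formula into Eq.~\eqref{eq:R} and integrate by parts $\ell-2$ times. The integral becomes a multiple of $\int_{-1}^1\dd y\,(1-y)^{\ell-s}(1+y)^{\ell+s}(x-y)^{-\ell-1+\ii q}$, which is Euler's hypergeometric integral. The result is
\begin{align}
 R^{(s)}_{\ell m}&=v_\ell\sqrt{(\ell-s)!\,(\ell+s)!}\,\Big(\frac{x+1}{x-1}\Big)^{\ii q/2}\,
 \frac{{}_2F_1\big(\ell+1-\ii q,\ \ell+s+1;\ 2\ell+2;\ \frac{2}{x+1}\big)}{(x+1)^{\ell+s+1}},
 \label{eq:hyper}\\
 v_\ell&=(3-\ii q)_{\ell-2}\left[\frac{2^{2\ell+1}(\ell+2)!}{(\ell-2)!\,(2\ell)!\,(2\ell+1)!}\right]^{1/2},
\end{align}
where $(\,\cdot\,)_k$ is the Pochhammer symbol. The prefactor can be read off from the first nonzero term of Eq.~\eqref{eq:R} at large $x$. That term is $(3-\ii q)_{\ell-2}/(\ell-2)!$ times the norm of the monic Jacobi polynomial, whose square is
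\begin{equation}
 \frac{2^{2\ell+1}(\ell-2)!\,(\ell+2)!\,(\ell-s)!\,(\ell+s)!}{(2\ell)!\,(2\ell+1)!}.
\end{equation}
In particular, $v_\ell$ is independent of $s$.

The stationary radial Teukolsky equation is~\cite{Teukolsky}
\begin{equation}
 (x^2-1)\partial_x^2R+2(s+1)x\,\partial_xR
 +\Big[\frac{q^2+2\ii sqx}{x^2-1}-(\ell-s)(\ell+s+1)\Big]R=0 .
\end{equation}
It has three regular singular points. The exponents are $(-\ii q/2,\,-s+\ii q/2)$ at $x=1$, $(\ii q/2,\,-s-\ii q/2)$ at $x=-1$, and $(\ell+s+1,\,s-\ell)$ at infinity. The hypergeometric equation satisfied by Eq.~\eqref{eq:hyper} has the same exponents, so the two equations coincide. Thus $R^{(s)}_{\ell m}$ is the solution that falls off as $x^{-\ell-s-1}$.

The term $\ii q/(x^2-1)$ in Eq.~\eqref{eq:Rladder} cancels the derivative of the phase factor in Eq.~\eqref{eq:hyper}. Differentiating the remaining series term by term replaces $s$ with $s+1$ and multiplies it by $-(\ell+s+1)$. Including the ratio of the square roots gives Eq.~\eqref{eq:Rladder}.

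Finally, for $s=2$ and $x\to1$, the integral in Eq.~\eqref{eq:R} is dominated by the endpoint $y=1$. There $w_2=16$ and $p^{(2)}_\ell=\sqrt{(2\ell+1)/32}$, so the integral behaves as
\begin{equation}
 \sqrt{8(2\ell+1)}\;\frac{(x-1)^{-2+\ii q}}{2-\ii q}.
\end{equation}
This gives Eq.~\eqref{eq:Rhor}.

\end{document}
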